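\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand\CC{\mathbb C}\newcommand\ZZ{\mathbb Z}
\newcommand\al\alpha\newcommand\be\beta\newcommand\ga\gamma
\newcommand\de\delta\newcommand\la\lambda\newcommand\La\Lambda
\newcommand\tha\theta\newcommand\iy\infty\newcommand\half{\tfrac12}
\newcommand\RE{\operatorname{Re}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lm}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{The complete list of summation formulas\\ for the Askey--Wilson function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all non-resonant monomial families of parameters on which the Askey--Wilson (AW) function, or equivalently the very-well-poised ${}_8W_7$ series, is a finite sum of $q$-hypergeometric terms. Up to the symmetry group $W(D_6)$ and contiguity, the maximal ones are the three-parameter Watson families, the two-parameter Chebyshev family, and four types of one-parameter families: two cubic, one quartic and one quintic. The main tool is a theta function formula for the connection matrix of the contiguity relations.
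\end{abstract}

\section{Introduction}
This paper answers the question of when the AW function can be summed in closed form. Apart from a normalizing factor this function is the general six-parameter ${}_8W_7$ series, which stands at the top of the $q$-Askey scheme. Koornwinder and Mazzocco \cite{KM} started a programme to classify the symmetries of the algebras attached to it, partly in the hope of finding new functional relations. For summation formulas we settle the converse problem: we find all of them, whether they come from a symmetry or not.

Several such formulas are classical. Besides Rogers' ${}_6W_5$ sum there are the $q$-Watson and $q$-Whipple sums \cite[(II.16)--(II.19)]{GR}, see also \cite{CS}, and the elementary AW functions recently studied by van Diejen and Kirillov \cite{DK}. Wimp \cite{W} and Zeilberger \cite{Z} showed that the general ${}_3F_2(1)$ and ${}_2F_1$ have no closed form. The difficulty lies in the special families, above all those with one parameter, since these can run in any rational direction. For ${}_2F_1$ such ``strange evaluations'' were studied through contiguity relations by Ebisu \cite{Eb} and Iwasaki \cite{Iw}, and Yamaguchi \cite{Y} carried Ebisu's method over to ${}_2\phi_1$. To our knowledge the literature contains no completeness theorem for ${}_8W_7$.

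Theorem \ref{main} gives the complete list, for every $q\in(0,1)$, every direction and every number of free parameters. We only leave aside the resonant families. These are the families contiguous to Rogers' sum or to one of its images under the symmetry group, and on them the contiguity relations are always reducible. All other formulas with at least two free parameters live on the fixed locus of a symmetry of order two. In one parameter there are exceptions, attached to points of order 3, 4 and 5 on the elliptic curve $\CC^*/q^\ZZ$.

The idea of reading off reducibility from a connection matrix goes back to Birkhoff; see Etingof \cite{Et} and, for Heine's equation, Roques \cite{R}. For the AW equation in its usual variable the connection coefficients can be found in \cite{St}. Here we need them in all directions. We show that a closed form forces a lattice to be covered by a few cosets of homothetic lattices, and we combine this with counts of zeros of theta functions.

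The contents are as follows. In Section 2 we state the theorem. Section 3 treats the contiguity relations and the connection formula. Sections 4, 5 and 6 deal with the three kinds of directions. In Section 7 we show that all listed families do give closed forms.

\paragraph{Conventions}
We fix $q\in(0,1)$, use the notation of \cite{GR}, and write $(y)_n:=(y;q)_n$. The series ${}_8W_7(a;b,c,d,e,f)$ has argument $q^2a^2/(bcdef)$. Put $\tau:=2\pi i/\log q$, $\La:=\ZZ+\ZZ\tau$ and $E:=\CC/\La$, with $n$-torsion subgroup $E[n]$. The sign $\equiv$ means congruence modulo $\La$. The four points of $E[2]$ are called \emph{half periods}. The function $\tha(y):=q^{-y/2}(q^y,q^{1-y})_\iy$ is odd, has simple zeros on $\La$, and satisfies
\[
\tha(y+1)=-q^{-y-1/2}\tha(y),\qquad \tha(y+\tau)=-\tha(y).
\]
We write $\tha(y\pm y'):=\tha(y+y')\tha(y-y')$. By $M$ we denote a sufficiently divisible positive integer.

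\section{The list of summation formulas}
\subsection{Parameters and symmetries}
For $x\in\CC^6$ put $\sigma:=\half\sum x_i$, $a_i:=x_i-\half\sigma+\tfrac14$ and $A:=\sum a_i=\tfrac32-\sigma$. Then
\begin{equation}\label{roots}
a_i-a_j=x_i-x_j,\qquad A-a_i-a_j=1-x_i-x_j.
\end{equation}
We normalize the general ${}_8W_7$ series as
\begin{equation}\label{F}
F(x):=\frac{(q^{2-A})_\iy\prod_{j=2}^6(q^{1+a_1-a_j})_\iy}{(q^{1+2a_1})_\iy}\;
{}_8W_7(q^{2a_1};q^{a_1+a_2},\ldots,q^{a_1+a_6}),
\end{equation}
continued analytically. The group $W=W(D_6)$ acts by permutations and even sign changes of the $x_i$. Bailey's transformation \cite[(III.23)]{GR} says that $F$ is invariant under the stabilizer $W(D_5)$ of $x_1$. For the role of the whole group see \cite{LV}.

The \emph{roots} are the forms $\pm x_i\pm x_j$ ($i\ne j$), and the \emph{weights} are the 32 images of $\sigma$. Up to sign the weights are $\tfrac32-A$ and the $\half-a_i-a_j$. We call $x$ \emph{resonant} if $A\equiv0$ or $a_i+a_j\equiv0$ for some $i\ne j$. This notion is $W$-invariant. Let $\la_i$ be the translation which raises $a_i$ by 1 and fixes the other $a_j$. The $W$-images of the $\la_i$ generate a lattice $\Gamma$.

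\begin{df}
A \emph{family} is an affine subspace $X\subset\CC^6$ of positive dimension whose direction space has a rational basis. Let $s_k$ be the corresponding coordinates. The family is \emph{non-resonant} if it contains a non-resonant point. A function on $X$ is \emph{rational} if it is rational in the $q^{s_k/M}$. A \emph{term} is a meromorphic function which is invariant under the shifts $s_k\mapsto s_k+M\tau$ and is multiplied by rational functions under the shifts $s_k\mapsto s_k+M$. A \emph{closed form} is a finite sum of terms.
\end{df}

So closed forms may contain rational functions, theta functions and infinite $q$-shifted factorials with any rational power of $q$ as base.

\subsection{The theorem}
\begin{theorem}\label{main}
Let $X$ be a non-resonant family. Then $F$ has a closed form on $X$ if and only if, after applying an element of $W$, one of the following holds on $X$ modulo $\La$.
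\begin{itemize}
\item[\rm(a)] $x_1-x_2\equiv x_3-x_4\equiv x_5-x_6$ is a nonzero half period.
\item[\rm(b)] $x_3,x_4,x_5,x_6$ are the four half periods.
\item[\rm(c)] For $n=3$, $4$ or $5$, the points $a_1,\ldots,a_n$ form a coset of a cyclic subgroup of $E$ of order $n$, and the other $a_i$ are distinct half periods.
\item[\rm(d)] $x_1,x_2,x_3$ form a coset of a subgroup of $E$ of order $3$, and $x_4,x_5,x_6$ are distinct half periods.
\end{itemize}
In these cases $F$ is a sum of at most two terms.
\end{theorem}

\begin{remark}
In the notation of \cite[\S5.2]{KM} the AW function $\mathfrak E^+(\ga;z;a,b,c,d)$ is a multiple of ${}_8W_7(\ga\tilde aa/d;az,a/z,\ga\tilde a,\ga\tilde b,\ga\tilde c)$. Resonance means that one of $az^{\pm1},\ldots,dz^{\pm1},\tilde a\ga^{\pm1},\ldots,\tilde d\ga^{\pm1}$ lies in $q^\ZZ$. Type (a), the \emph{Watson} type, is represented by $a/b=c/d=z^2\in\{-1,\pm q^{1/2}\}$. Type (b), the \emph{Chebyshev} type, is represented by $(a,b,c,d)=(1,-1,q^{1/2},-q^{1/2})$. Modulo $\La\Gamma$ each of them is fixed by an involution in $W$.
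\end{remark}

\begin{remark}
With $\zeta=e^{2\pi i/5}$, an instance of (c) is
\[
{}_8W_7(t^2;\zeta t^2,\zeta^2t^2,\zeta^3t^2,\zeta^4t^2,t)=\frac1{1+t}\left(\frac{(q^2t^5;q^5)_\iy}{(q^2t^{-5};q^5)_\iy}+t\,\frac{(q^3t^5;q^5)_\iy}{(q^3t^{-5};q^5)_\iy}\right).
\]
With $\omega=e^{2\pi i/3}$, an instance of (d) is ${}_8W_7(t;\omega t,\omega^2t,-t^{-1},q^{1/2}t^{-1},-q^{1/2}t^{-1})$.
\end{remark}

\section{Contiguity relations and the connection formula}
\subsection{A system of rank two}
The entire functions with the multipliers of $\tha(\xi)^2$ form a two-dimensional space $\mathcal T$. Its elements are the multiples of $\tha(\xi\pm L)$, where $L$ runs through the projective line $P:=E/\{\pm1\}$. For a polynomial $p(Y)$ and $\RE A<2-\deg p$ put, with $y=q^{\xi+n}$,
\[
J_p(\xi;x):=\frac1{(q^{2\xi},q^{1-2\xi})_\iy}\sum_{n\in\ZZ}(1-y^2)\,q^{6n\xi+3n^2-n}\,p(y+y^{-1})\prod_{i=1}^6(q^{1-a_i}y,q^{1-a_i}y^{-1})_\iy.
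\]
This is even in $\xi$ and has the multipliers of $\tha(\xi)^2$. So it has no simple poles at half periods, and it belongs to $\mathcal T$. Let $J$ be the column vector $(J_1,J_Y)$, and put $Y_i:=q^{a_i}+q^{-a_i}$. The next lemma is essentially known \cite{IR,IN}.

\begin{lm}\label{system}
$J$ and $F$ are holomorphic for $A\notin\La$. We have $J(\xi;x+\la_i)=M_i(x)J(\xi;x)$, where $M_i$ is rational, is regular and invertible at non-resonant points, and has first row $q^{-a_i}(Y_i,-1)$. Moreover, with a nonzero constant,
\begin{align}
\det\big(J(\xi),J(\eta)\big)&=\mathrm{const.}\;\tha(\xi\pm\eta)\,\frac{\prod_{i<j}(q^{1-a_i-a_j})_\iy}{(q^{1-A})_\iy}\,,\label{det}\\
J_1(a_1)&=\frac{(q)_\iy\prod_{j\ge2}(q^{1-a_1-a_j})_\iy}{(q^{2-A})_\iy}\,F.\label{JF}
\end{align}
\end{lm}
\begin{proof}
Let $g(y)=y^{-3}\prod(1-q^{-a_i}y)$ and $p(y+y^{-1})=(g(y)-g(y^{-1}))/(y^{-1}-y)$. This $p$ is quadratic with leading coefficient $1-q^{-A}$, and the series $J_p$ telescopes to 0. Raising $a_i$ by 1 multiplies the summand by $q^{-a_i}(Y_i-Y)$. This gives $M_i$, with
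$\det M_i=\prod_{j\ne i}(1-q^{-a_i-a_j})/(1-q^{-A})$,
and it gives the continuation of $J$.

The quotient of the two sides of \eqref{det} is independent of $\xi,\eta$ and invariant under the $\la_i$. Let all $\RE a_i\to-\iy$. The limits of $J_1$ and $J_Y$ are nonzero and have opposite parity under $\xi\mapsto\xi+\tau/2$. So the quotient is a nonzero constant. Formula \eqref{JF} holds termwise. It confines the poles of $F$ to hyperplanes $a_1+a_j\equiv0$, where \eqref{F} shows that there are none.
\end{proof}

By \eqref{det}, $\rho:=J_Y/J_1$ is a coordinate on $P$ for non-resonant $x$.

\begin{df}
A \emph{section} over a non-resonant family $X$ is a meromorphic map $L\colon X\to P$ with periods $M\La$ in each coordinate. It is \emph{rational} if $\rho(L(x);x)$ is rational or identically $\iy$.
\end{df}

Rational sections are just the rational lines invariant under the contiguity matrices of the shifts $s_k\mapsto s_k+M$.

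\begin{prop}\label{closed}
If $F$ has a closed form on $X$ then there is a rational section. If there are two, then $F$ is a sum of at most two terms.
\end{prop}
\begin{proof}
If the components of $J(a_1;x)$ are dependent over the rational functions, then $L=a_1$ is rational. Otherwise they span a difference module of rank two. By \eqref{JF} the submodule generated by $J_1(a_1)$ lies in a finite sum of modules of rank one. So it has a submodule of rank one, whose annihilator is a rational section. Conversely, the coordinates of $J(a_1)$ along two invariant rational lines are terms.
\end{proof}

\subsection{Charts}
For $w\in W$ we can repeat the construction with $wx$ instead of $x$. We call the result a \emph{chart}. A chart contains six of the twelve forms $\pm x_j$, and it has the six corresponding sections $\xi=a_j(wx)$. The section belonging to $\pm x_j$ is denoted by $S_{\pm j}$.

\begin{lm}\label{charts}
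The lines $P$ of all charts can be identified by M\"obius transformations, holomorphic and $2\La\Gamma$-periodic in non-resonant $x$, such that the $S_{\pm j}$ do not depend on the chart. The coordinates $\rho$ are related by affine maps whose coefficients are rational, and regular at non-resonant points.
\end{lm}
\begin{proof}
Let $x'$ arise from $x$ by changing the signs of $x_5,x_6$. For $\{j,k,l,m\}=\{1,2,3,4\}$,
\[
a_j'+a_k'=1-a_l-a_m,\qquad a_j'+a_5'=a_j+a_6,\qquad a_j'+a_6'=a_j+a_5.
\]
By \eqref{JF} and Bailey's transformation, $J_1(a_j;x)/J_1(a_j';x')$ is $(q^{2-A'})_\iy/(q^{2-A})_\iy$ times a function of $a_1,\ldots,a_4$. Since $(x+\la_5)'=x'+\la_6$, Lemma \ref{system} yields
\[
q^{-a_5}(1-q^{1-A})\big(\rho(a_j;x)-Y_5\big)=q^{-a_6'}(1-q^{1-A'})\big(\rho(a_j';x')-Y_6'\big)\qquad(j\le4).
\]
This affine relation defines the identification. It is periodic because it matches $S_1,S_2,S_3$.

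A closed chain of such identifications is periodic and fixes the zero of $J_1(\,\cdot\,;x)$. If it were not the identity, this zero would be $4\Gamma$-periodic, hence constant (let $\RE a_i\to-\iy$). This contradicts \eqref{det}. Finally, the charts containing a given form are connected by sign changes which do not involve that form.
\end{proof}

In the \emph{opposite} chart, $w=-1$, the $a_i$ become $\half-a_i$. There we use the coordinate $\eta=\half-\xi$, so that $S_{-i}$ is given by $\eta=a_i$. We write $L^-$ for a section $L$ expressed in this coordinate.

\subsection{The connection formula}
Put $\Phi(y):=\prod_i\tha(a_i+y)$ and, summing over the sign changes of $\xi$ and $\eta$,
\[
K(\xi,\eta):=\sum\frac{\Phi(\xi)\Phi(\eta)\,\tha(A-\xi-\eta)}{\tha(2\xi)\tha(2\eta)\tha(\xi+\eta)}\,,\qquad
\Theta_i(\eta):=\sum\frac{\tha(A-a_i-\eta)\prod_{j\ne i}\tha(a_j+\eta)}{\tha(2\eta)}\,.
\]
The poles cancel, so these functions are entire and belong to $\mathcal T$ in $\xi$ and in $\eta$. They satisfy
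\begin{align}
&K(a_1,\eta)=\Theta_1(\eta)\prod_{j\ge2}\tha(a_1+a_j),\qquad
\Theta_1(a_2)=\tha(A-a_1-a_2)\prod_{j\ge3}\tha(a_2+a_j),\label{K1}\\
&K(\xi,\eta)=\tha(a_1\pm\xi)\,\tha(a_1\pm\eta)\prod_{3\le k<l}\tha(a_k+a_l)\qquad\text{if }a_1+a_2=0,\label{K2}\\
&\Theta_1(\eta)=\tha(a_2\pm\eta)\prod_{k\ge4}\tha(a_3+a_k)\qquad\text{if }a_3+a_4+a_5+a_6=0,\label{K3}\\
&K(\xi,\eta)=-k(\xi)k(\eta),\quad k(\xi):=\big(\Phi(\xi)-\Phi(-\xi)\big)/\tha(2\xi),\qquad\text{if }A=0.\label{K4}
\end{align}
Here \eqref{K1} and \eqref{K4} are immediate. In \eqref{K2} and \eqref{K3} the displayed factors containing $\xi,\eta$ can be taken out of the sum. What remains is constant, and is evaluated at $\xi=a_4$, $\eta=a_3$.

\begin{prop}\label{conn}
For non-resonant $x$, a point $\xi$ of the standard chart and a point $\eta$ of the opposite chart correspond if and only if $K(\xi,\eta)=0$. Let $p$ be an even elliptic function of degree two, $p_i:=p(a_i)$, and let $Q$ be a quadratic with roots $p(\xi),p(\eta)$. Then $K(\xi,\eta)=0$ implies
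\begin{equation}\label{D}
\sum_{i=1}^6\frac{p'(a_i)\,Q(p_i)}{\prod_{j\ne i}(p_i-p_j)}=0.
\end{equation}
The converse holds unless the sum vanishes for all $Q$.
\end{prop}
\begin{proof}
Change the signs of $x_1,x_6$. Then $a_1'-a_j'=-x_1-x_j$ and $a_1'+a_j'=a_j+a_6$ for $2\le j\le5$. The cross-ratio of $S_{-1},S_2,S_3,S_4$, computed in that chart, is
\[
q^{a_3-a_4}\,\frac{\tha(x_1+x_3)\tha(a_3+a_5)\tha(a_3+a_6)\tha(a_2-a_4)}{\tha(x_1+x_4)\tha(a_4+a_5)\tha(a_4+a_6)\tha(a_2-a_3)}
=\frac{\Theta_1(a_3)\,\tha(a_2\pm a_4)}{\Theta_1(a_4)\,\tha(a_2\pm a_3)}\,.
\]
So $S_{-i}$ is the zero of $\Theta_i$, that is, of $K(\,\cdot\,,a_i)$. Hence $K$ is a holomorphic multiple of the equation of the identification. The multiple has no non-resonant zeros, because by \eqref{K1} the $K(a_i,a_j)$, $i\ne j$, have no common non-resonant divisor.

If $Q(p)=(p-p_1)(p-u)$, then \eqref{D} says that $(p-u)p'$ plus some cubic in $p$ vanishes at $a_2,\ldots,a_6$. Such a function is $\tha(A-a_1+y)\prod_{j\ge2}\tha(a_j-y)$ divided by an even function. Taking odd parts, we see that $u$ corresponds to the zero of $\Theta_1$. So the left-hand side of \eqref{D} is a multiple of $K$ as well.
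\end{proof}

In particular all $S_{\pm j}$ depend only on the $a_i$ modulo $\La$. By Lemma \ref{system}, applied in the various charts, every translation in $\La\Gamma$ lifts to a M\"obius transformation of $P$ which preserves the $S_{\pm j}$ and is rational in the coordinate $\rho$.

\section{Sections along a line}
From here up to the end of Section 6, $X$ is a non-resonant line $x=x^0+sv$ with $v$ rational. We write $-c_i$ for the slope of $a_i$, and $C:=\sum c_i=\sigma(v)$.

\subsection{Two lemmas on lattices}
For an affine function $f$ of rational slope $c\ne0$ the set $Z(f):=\{s\mid f(s)\in\La\}$ is a coset of $c^{-1}\La$. Its \emph{density} is $c^2$. We abbreviate $Z_{ij}:=Z(a_i+a_j)$; this is empty if $c_i+c_j=0$. If $g$ has slope $c'$, then $Z(g)$ meets $Z(f)\cong\ZZ^2$ in the empty set or in a coset of $n\ZZ^2$, where the \emph{modulus} $n$ is the denominator of $c'/c$.

\begin{lm}\label{cover}
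The moduli of a minimal covering of $\ZZ^2$ by at most ten such cosets are, with exponents denoting multiplicities,
\[
(1),\quad(2^4),\quad(2^3,4^4),\quad(3^9),\quad(2^2,4^8)\quad\text{or}\quad(2^3,4^3,8^4).
\]
\end{lm}
\begin{proof}
We use a standard argument on covering systems. Let $m$ be the least common multiple of the moduli, and $p$ a prime dividing it. Take a point covered by only one coset, whose modulus has maximal $p$-part. Its $p^2$ translates by $(m/p)\ZZ^2/m\ZZ^2$ lie in different cosets of this kind. So $p\le3$.

If 3 occurs, at least nine moduli are multiples of 3, and there are at most ten cosets for the nine classes modulo 3. This is only possible if each of these classes is one of the cosets. Otherwise the covering arises from $\ZZ^2$ by dividing a coset into four, at most three times.
\end{proof}

\begin{lm}\label{char}
Let $u\notin\La$, $\chi_u(n+m\tau):=q^{-nu}$, and let $\psi(\la):=e^{\mu\la}\chi_u(\la)$ with $\mu\in\CC$. Then the character $\psi$ of $\La$ is nontrivial. If $\psi^2=1$, then $u$ is a half period and $\psi$ has kernel $2\La+2u\ZZ$.
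\end{lm}
\begin{proof}
If $\psi^k=1$ then $k\mu=l\log q$ and $ku=l+l'\tau$ with $l,l'\in\ZZ$. For $k=2$ we get $\psi(\tau)=(-1)^l$ and $\psi(1)=(-1)^{l'}$.
\end{proof}

\subsection{Admissible sections}
A \emph{germ} is a function on $\RE s\gg0$ which is meromorphic in $q^{s/M}$ at 0. A section is \emph{admissible} for $v$ if $\rho(L)$ is a germ or $\iy$. So it is rational if and only if it is admissible for both $v$ and $-v$. An elliptic germ is constant. Hence, given three admissible sections, the others are precisely those having constant cross-ratio with them.

A chart is \emph{dominant} if $v_1\ge\cdots\ge v_5\ge|v_6|$, that is, if
\begin{equation}\label{dom}
c_1\le\cdots\le c_6,\qquad c_1+c_2+c_3+c_4\ge0.
\end{equation}
Then $C>0$. A form $\pm x_j$ is \emph{leading} if it is the first coordinate of a dominant chart with $c_1\le0$.

\begin{lm}\label{adm}
If all $c_i\ge0$, the admissible sections are the constant ones. If $x_1$ is leading, then $F$ is a germ and $S_1$ is admissible. Moreover, in each chart with $C\ge0$ containing $x_1$, the vector $J(a_1)$ is $\prod_{j\ne1,\,c_1+c_j<0}\tha(a_1+a_j)$ times a vector of germs.
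\end{lm}
\begin{proof}
The first statement holds because $J$ is holomorphic in the variables $q^{-a_i}\in\CC$ when their product is small. It also covers the case $c_1=0$.

Assume \eqref{dom} and $c_1<0$. The $n$th term of \eqref{F} has order at least $n(\sum_{j\notin I}c_j-|I|c_1)$ in $q^s$, where $I=\{j\mid c_1+c_j>0\}$. This is non-negative, by $c_j\ge c_1$ if $|I|\ge3$ and by \eqref{dom} if $|I|\le2$. The series converges uniformly on a small circle, so $F$ is a germ. Now use \eqref{JF} at $x$ and at $x+\la_2$.
\end{proof}

\begin{lm}\label{second}
Suppose that, in some chart, $x_1$ is leading, $v_2<v_1$ and $S_2$ is admissible. Then $X$ is of type \textup{(b)}.
\end{lm}
\begin{proof}
Choose the signs of $x_3,\ldots,x_6$ such that $C\ge0$. Translating by $\la_3$ if necessary, we may assume that the germ $F$ is nonzero. Let $F_2$ be $F$ with $x_1,x_2$ interchanged. The vector $J(a_2)$ is a scalar times a vector of germs. By \eqref{det} and Lemma \ref{adm}, for $\RE s\gg0$ this scalar has divisor
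\[
Z(a_1-a_2)+Z_{12}+\sum_{1<i<j,\;c_i+c_j<0}Z_{ij}.
\]
By \eqref{JF}, $F_2$ then vanishes on $Z(a_1-a_2)$ for $\RE s\gg0$.

On a hyperplane $a_1-a_2=n+m\tau$ with $n>0$, formula \eqref{JF} shows that $F_2$ is a nonvanishing function times $F\prod_{j\ge3}(q^{1-a_1-a_j})_n$. Hence $Z(a_1-a_2)$ is covered by those $Z_{1j}$, $j\ge3$, for which $c_1+c_j<0<c_2+c_j$. None of them has modulus 1. By Lemma \ref{cover} the points $a_3,\ldots,a_6$ are distinct in $E$ and $2(a_1+a_j)\equiv a_1-a_2$. By \eqref{roots} this is (b).
\end{proof}

For admissible $L$ choose a holomorphic vector germ $r\ne0$ in the direction of $J(L)$, and put $\ell(y):=\det(J(y),r)$. This is a multiple of $\tha(y\pm L)$. If $x_1$ is leading, $C\ge0$ and $L\ne S_1$, then by Lemma \ref{adm}
\begin{equation}\label{ell}
\ell(a_1)=\text{nonzero germ}\times\prod_{j\ne1,\;c_1+c_j<0}\tha(a_1+a_j).
\end{equation}

\subsection{Directions with a single largest coordinate}
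\begin{prop}\label{single}
If $c_1<\min(0,c_2)$ in a dominant chart and there is a rational section $L$, then $X$ is of type \textup{(b)}.
\end{prop}
\begin{proof}
Suppose that $X$ is not of type (b). We first show that $L=S_1$. Assume the contrary. By Lemma \ref{second} also $L\ne S_j$ for $j\ge2$. Scale $v$ such that $c_1=-1$, and put $u_j:=\max(0,1-c_j)$ for $j\ge2$.

For fixed $y$, the shift $s\mapsto s+M$ multiplies $\ell(y)$ by a germ independent of $y$. Let $D\ge0$ be the density of the zeros of $\ell(y)$. By the argument principle those of $\ell(a_j)$ have density $D+2c_j^2$. So \eqref{ell} gives $D=\sum u_j^2-2$, and therefore $u_2>0$. Put $u:=2-u_2>0$. By \eqref{JF}, $\ell(a_2)$ is divisible by the $\tha(a_2+a_j)$ with $c_2+c_j<0$. Comparing densities we find
\begin{equation}\label{uineq}
u_3^2+u_4^2+u_5^2+u_6^2\ge2u_2u+\max(0,u_3-u)^2.
\end{equation}
If $u_4=0$ this is false, since $u_3\le u_2$. If $u_4>0$, then \eqref{dom} gives $u_3+u_4\le u$, so the left-hand side is at most $2u_2u$. Equality forces $u_2=\cdots=u_6=u/2$.

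So we may rescale to $c=(-3,1,1,1,1,1)$, where $D=2$. Now $\ell(a_2)$ has divisor exactly $Z_{12}$. For a second admissible $L'\ne S_1$ the cross-ratio of $L,L',S_1,S_2$ would have no zeros, and $S_2$ would be admissible. So $L$ is unique. For a half period $\de$, the shift $s\mapsto s+\de$ is a translation in $\La\Gamma$ which adds $\de$ to every $a_j$. Hence $L(s+\de)=L(s)+\de$ in $P$. The map $L\colon E\to P$ has degree at most $D=2$, and $E[2]$ is its own centralizer in the M\"obius group of $P$. It follows that $L=\mathrm{const.}-s$. By \eqref{ell}, $Z(a_1+L)$ meets some $Z_{1j}$. Then $L=S_j$, a contradiction.

Thus $L=S_1$, and in the same way $L=S_{-1}$. So $\Theta_1(a_1)=0$ in every chart containing $x_1$, that is,
\begin{equation}\label{two}
\tha(1-2x_1)\prod_{j\ge2}\tha(a_1+a_j)=\tha(A)\prod_{j\ge2}\tha(x_j-x_1).
\end{equation}
All six slopes on the right are smaller than $2v_1$ in absolute value. By Lemma \ref{cover}, four of these factors cut out the four classes of modulus 2 in $Z(2x_1)$. So at least three $v_j$ vanish, and we can choose the chart such that $0<\s\relax_{}\!\!\sigma(v)<v_1$. The four classes are then of the form $Z(x_1-x_j)$, and these four $x_j$ are the half periods. This contradicts our supposition.
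\end{proof}

\section{Directions with all $c_i\ge0$}
In this section all $c_i\ge0$, and they are coprime integers. By Lemma \ref{adm} a rational section is a pair of constants $\xi,\eta$ with $K(\xi,\eta)=0$ on $X$. We assume that such a pair is given. At least two $c_i$ are positive. Indeed, if only $a_1$ varied, then in \eqref{D} the first term would be odd in $a_1$ and the others even.

By \eqref{K2} we have the \emph{covering condition}: $Z_{ij}$ is covered by the six $Z_{kl}$ with $\{k,l\}\cap\{i,j\}=\emptyset$ and the four \emph{special} sets $Z(a_i\pm\xi)$, $Z(a_i\pm\eta)$. We call the pair $\xi,\eta$ \emph{symmetric} if $\{\pm\xi,\pm\eta\}$ is a coset of $E[2]$. Otherwise every coset of $E[2]$ contains at most two of these points.

\begin{lm}\label{cluster}
Suppose that, at a point of $X$, exactly $m\ge1$ of the $a_i$ are congruent to $y$ and $n\ge1$ to $-y$, where $2y\not\equiv0$ and $y\not\equiv\pm\xi,\pm\eta$. If $m+n\ge3$ then $m+n=3$, and one of the three remaining $a_i$ is opposite to both others.
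\end{lm}
\begin{proof}
Up to a holomorphic function, the $m+n$ corresponding terms of \eqref{D} add up to twice the $m$ terms at $y$. These have a pole of order exactly $m+n-1$. Indeed, the leading coefficient is a nonzero multiple of the divided difference of $\prod_j(c+c_j)^{-1}$, with $j$ running over the indices at $-y$, at the $m$ nodes $c_i$. It is nonzero because no derivative of this function vanishes on the interval spanned by the nodes. The remaining terms have at most a simple pole unless they are as stated.
\end{proof}

\subsection{An inequality}
The functions of $y$ with the multipliers of $\tha(y)\tha(A-y)$ form a two-dimensional space, which contains $\vartheta_z(y):=\tha(y-z)\tha(A-z-y)$. Define its determinant form by
\[
g(y)g'(y')-g(y')g'(y)=[g,g']\,\tha(y'-y)\tha(A-y-y').
\]
Then $[g,\vartheta_z]=g(z)$. Put $g^\xi:=\big(\Phi(\xi)\vartheta_\xi-\Phi(-\xi)\vartheta_{-\xi}\big)/\tha(2\xi)$, which is entire in $\xi$. Then
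\begin{equation}\label{g}
[g^\xi,g^\eta]=\tha(\eta\pm\xi)K(\xi,\eta),\qquad g^\xi(\pm\xi)=-\tha(A)\Phi(\mp\xi)\ \text{for each sign}.
\end{equation}
So along $X$ both $g^\xi$ and $g^\eta$ are holomorphic multiples of a nowhere vanishing vector $g=g_s$. We now count points $s$ modulo $\La$. Let $D$ be the number of zeros of $s\mapsto g_s(y)$, and put $e:=2D-C^2$. The function $g_s(A/2+z)$ has $e/2$ zeros unless it vanishes identically. So $e\ge0$.

Let $d_\xi\le\sum c_i^2$ be the degree of $\Phi(\xi)/\Phi(-\xi)$ as a function of $s$. If $\xi$ is a half period, take $(\partial_y\Phi/\Phi)(\xi)$ instead. On $Z(A)$, which has $C^2$ points, $g^\xi$ is a multiple of $\vartheta_\xi$. Let $n_\xi$ be the number of these points at which $g$ is proportional to $\vartheta_\xi$. Remove from $g^\xi$ the common zeros of its two coefficients. What remains has degree $d_\xi+C^2$ and vanishes at the other $C^2-n_\xi$ points. Hence
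\begin{equation}\label{e}
e\le2d_\xi+2n_\xi-C^2.
\end{equation}
If $\xi\not\equiv\pm\eta$, then $n_\xi+n_\eta\le C^2$. If $\xi\equiv\pm\eta$, then $g^\xi$ vanishes on $Z(A)$ by \eqref{K4}, and $D\le\sum c_i^2$.

\begin{lm}\label{const}
No constant $a_j$ is congruent to $\pm\xi$ or $\pm\eta$. If there are constant $a_j$ and at least two of them, they are not all congruent. If four $c_i$ vanish, then the $a_i$ split into three pairs with the same difference $\de\in E[2]\setminus\{0\}$, and $X$ is of type \textup{(a)}.
\end{lm}
\begin{proof}
If $a_j\equiv\xi$ then $g=\vartheta_\xi$ and $D=n_\xi=C^2$. Either $\xi\equiv\pm\eta$, or $n_\eta=0$ and we apply \eqref{e} to $\eta$. In both cases $C^2\le\sum c_i^2$, which is false.

Suppose that the constants are all congruent to $a_6$, and let $c_1$ be maximal. By Lemma \ref{cluster} there are just two constants, and $Z_{16}$ is covered by three sets $Z_{kl}\cap Z_{km}$. One of these contains $Z_{16}$. Then $c_1$ divides $c_l-c_m$, so $c_l=c_m$ and $a_l\equiv a_m$. This contradicts Lemma \ref{cluster} on $Z_{l6}$.

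Let $c_3=\cdots=c_6=0$. Only the special sets can cover $Z_{12}$. So $c_1=c_2$, and the values of $a_1$ on $Z_{12}$ are $\pm\xi,\pm\eta$. Hence $a_1-a_2\equiv\de$ is a nonzero half period. Each $Z_{1k}$ must equal some $Z_{2l}$, so the set of constants is invariant under $\de$. Multiplicities $3$ and $1$ are excluded by Lemma \ref{cluster}.
\end{proof}

\begin{lm}\label{ineq}
Suppose that $X$ is not of type \textup{(a)}. If $\xi\equiv\pm\eta$ or the pair is symmetric, then $C^2\le2\sum c_i^2$. Otherwise let $\nu$ be the number of points of $Z_{12}$ in the special sets. Then
\begin{equation}\label{T}
C^2\le4\sum c_i^2-2\nu+h.
\end{equation}
Here either $h=0$, or $h=|H|$ for a subgroup $H\subset E[C]$ of odd index, one of whose cosets is covered by the $Z(a_i+\xi)$ or by the $Z(a_i+\eta)$. In particular
\begin{equation}\label{h}
h\le\sum_{c_i>0}|H\cap E[c_i]|\le\sum_{c_i>0}\gcd(C,c_i)^2\le\sum c_i^2.
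\end{equation}
\end{lm}
\begin{proof}
For $\xi\equiv\pm\eta$ use $C^2/2\le D\le\sum c_i^2$. From now on $\xi\not\equiv\pm\eta$. Put $n:=n_\xi+n_\eta$ and $d:=d_\xi+d_\eta$. Then $d\ge e+C^2-n$ by \eqref{e}.

We first exclude $d=0$. In that case $\xi,\eta$ are not half periods, and $\Phi(\xi)/\Phi(-\xi)$ is an exponential. At the points of $Z(A)$ not counted by $n_\xi$ it equals $\vartheta_{-\xi}/\vartheta_\xi=\chi_{2\xi}(A)$. These points therefore lie in a level set of a character as in Lemma \ref{char}, and the same holds for $\eta$. The two level sets cover $Z(A)$. So the characters coincide and have order two, and $2\xi\equiv2\eta\equiv\de\in E[2]\setminus\{0\}$.

For maximal $c_i$, the set $Z(a_i+\xi)$ is covered by the $Z(a_j-\xi)$, and $Z(a_i-\xi)$ by the $Z(a_j+\xi)$. If both coverings were of type $(2^4)$, a common index $j$ would give $6\xi\equiv0$, which is false. So $a_j\equiv a_i+\de$ for some $j$. By induction all non-constant $a_i$ split into such pairs. The quotient $K/(\Phi(\xi)\Phi(\eta))$ depends on these pairs only through their sum. So $K$ remains zero if we let one pair move and freeze the others at generic values. By Lemma \ref{const} the constants pair up too, and $X$ is of type (a).

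Let the pair be symmetric. Then $g_s(A/2+\xi)\,g_s(A/2+\eta)$ vanishes at the $n$ points counted above. It is not identically zero, since $g=\vartheta_{A/2+\xi}$ or $g=\vartheta_{A/2+\eta}$ would give $d=0$ by \eqref{g}. So $n\le e$, and $C^2\le d\le2\sum c_i^2$.

In general, for $t\in E[C]$, multiplication by an exponential identifies the spaces containing $g_s$ and $g_{s+t}$. Let $H$ consist of those $t$ for which $g_{s+t}$ and $g_s$ are always proportional. Put $h:=|H|$ and $N:=C^2/h$. By \eqref{g} the divisors defining $d_\xi,d_\eta$ are $H$-invariant, and one of them is nonzero. So $h\mid d$ and $d\ge h$, and the assertion on cosets holds. For $t\notin H$ the function $[g_s,g_{s+t}]$ has $e$ zeros. It vanishes when $s$ and $s+t$ are both counted by $n_\xi$, or both by $n_\eta$. Summing over $t$ gives $(C^2-h)e\ge n^2/2-hn$. For $N>2$ it follows that
\[
\frac dh\ge\frac{(N-n/h)^2+N(N-2)}{2(N-1)}>\frac{N-2}2\,.
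\]
So $d\ge h\lfloor N/2\rfloor$ for all $N$. Finally $d\le2\sum c_i^2-\nu$.
\end{proof}

\subsection{At least five positive $c_i$}
\begin{prop}\label{five}
If at least five $c_i$ are positive, then $X$ is of type \textup{(a)}, or of type \textup{(c)} with $n=5$.
\end{prop}
\begin{proof}
Order $c_1\ge\cdots\ge c_6$ and suppose that $X$ is not of type (a). By \emph{sums} we mean the six $c_k+c_l$ with $k,l\ge3$. Apply Lemma \ref{cover} to $Z_{12}$. There are three possibilities.
\begin{itemize}
\item $c_1=c_2$.
\item The type is $(3^9)$. Then $c_1=2c_2$ and five sums lie in $\{c_2,2c_2\}$. So $c$ is $(2,1,1,1,1,1)$, $(2,1,1,1,1,0)$ or $(4,2,1,1,1,1)$.
\item $c_1>c_2$ and at least two sums equal $\half(c_1+c_2)$.
\end{itemize}
In each case $c_1<C/2$, so $2\sum c_i^2<C^2$. Hence the pair is not symmetric, and \eqref{T} holds. In particular, among four cosets obtained by one division, at most two are special. For the three directions of type $(3^9)$ we have $\nu\ge3c_2^2$. By \eqref{h} the right-hand side of \eqref{T} is then at most $36$, $34$, $84$, while $C^2=49$, $36$, $100$.

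\emph{Case 1: $c_1>c_2$.} If special sets are used, their modulus is 4. Then $c=(3,1,1,1,1,r)$, and some sum also gives modulus 4, so $r=0$. But then $Z_{16}$ would be covered by six cosets of modulus 3. So four sums equal $\half(c_1+c_2)$, and $c=(c_1,c_2,t,t,t',t')$ with $t\ge t'>0$ and $c_1+c_2=2(t+t')$.

Now cover $Z_{13}$. Type $(1)$ is impossible. Type $(3^9)$ would need $c_1=2t$ and $c_2=t=t'$. So two of the relevant slopes equal $\half(c_1+t)$, which forces $c_2=t$. If $t=t'$, then $c=(3,1,1,1,1,1)$ and $C=8$. Here $h=0$ by \eqref{h}, and \eqref{T} fails. If $t>t'$, then $Z_{35},Z_{36},Z_{45},Z_{46}$ are the four classes in $Z_{12}$. So $a_3-a_4$ and $a_5-a_6$ are distinct nonzero half periods. The same holds with $a_2-a_3$ or $a_2-a_4$ in place of $a_3-a_4$. But these three differences exhaust the nonzero half periods.

In the remaining cases we scale $c_1=c_2=1$. Both sides of \eqref{T} and \eqref{h} scale quadratically.

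\emph{Case 2: $c=(1,1,1,1,t,r)$, $t\ge r$, $t>0$.} Here $\gcd(C,1)^2\le t+r$. So \eqref{T} and \eqref{h} give $4t(1-t)+4r(1-r)+2tr\le0$. Hence $t=1$, $r=0$ and $h=5$, and $a_1,\ldots,a_5$ form a coset of $H$. The set $Z_{16}$ lies in some $Z_{kl}$, so $2a_6\in H$. If $a_6$ were not a half period, Lemma \ref{cluster} would fail on $Z_{16}$. This is type (c).

\emph{Case 3: $c=(1,1,t,1-t,t',1-t')$ up to order.} Here $C^2-4\sum c_i^2=8m$, where $m:=t(1-t)+t'(1-t')>0$. So $h\ge8m$, and $H$ has odd index in $E[C]$. At least four $c_i$ have 2-adic valuation at most that of $c_1$, one of them in each complementary pair. For these $|H\cap E[c_i]|\le h/16$. The remaining two contribute at most $4m$ to \eqref{h}, since $\gcd(4,t)^2\le4t(1-t)$ for $0<t<1$. So $h\le16m/3$, a contradiction.

\emph{Case 4: all other directions.} At least two classes of modulus 2 in $Z_{12}$ are covered by sets $Z_{kl}$. If one sum is 1 and four sums lie in $\half+\ZZ$, we are in Case 3. So no modulus 4 occurs, and two or three sums equal 1, no two of them with disjoint indices. Thus $c=(1,1,t,t,1-t,r)$ up to order, with $0<t<1$. With two such sums we have $\nu\ge2$, and $C^2\le5\sum c_i^2-2\nu$ reads
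\[
r(3+t-2r)\le(1-t)(1-7t).
\]
So $t\le\frac17$ and $r<\half$. With three sums we have $\nu\ge1$, and the right-hand side increases by 1. This excludes $t=\half$, and in the other case, $r=t$, it gives $t<\frac14$. Now consider the set $Z_{15}$ of slope $f=2-t$. The slopes $1+t,1+r$ lie strictly between $f/2$ and $f$, and $2t,t+r<f/2$. The special sets have modulus greater than 3. So Lemma \ref{cover} shows that $Z_{15}$ is not covered.
\end{proof}

\section{Directions with two largest coordinates}
It remains to treat $c_1=c_2\le0$ in a dominant chart. Throughout this section $L$ is a rational section and $X$ is not of type (a) or (b). We will show that $X$ is of type (c) or (d). By Lemma \ref{second}, $L$ differs from $S_{\pm1}$ and $S_{\pm2}$.

Put $u:=\max(0,-c_1-c_3)$ and $\kappa:=-2c_1-u\ge0$. Let $N(y):=\tha(y+a_3)$ if $u>0$, and $N(y):=1$ otherwise. Note that $c_1+c_j\ge0$ for $j\ge4$, and that $\kappa=0$ exactly when $c_1=0$ or $c_3=c_1$.

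\subsection{Excluding confluence}
Suppose that $c_1=c_2=c_3<0$. Put $B:=a_1+a_2+a_3$, $\pi(y):=\prod_{m\ge4}\tha(y+a_m)$ and
\[
f(y):=\frac{\tha(A-B+y)}{\tha(B-y)\,\pi(y)}\,,\qquad m_\xi(y):=\tha(B-y)\,\tha(y\pm\xi).
\]
Then
\begin{equation}\label{three}
K(\xi,\eta)=\pi(a_1)\pi(a_2)\pi(a_3)\sum_{k=1}^3\frac{f(a_k)\,m_\xi(a_k)\,m_\eta(a_k)}{\prod_{i\le3,\,i\ne k}\tha(a_k-a_i)}\,,
\end{equation}
because by \eqref{K1} the two symmetric forms agree at $(a_1,a_2)$, $(a_1,a_3)$ and $(a_2,a_3)$.

\begin{lm}\label{confl}
The $a_i$ with minimal $c_i$ are not all congruent.
\end{lm}
\begin{proof}
For $c_1=0$ see Lemma \ref{const}. Let $c_1<0$ and, after a translation, $a_1=a_2=a$. On the parallel lines $X+\epsilon\la_1$, the vectors $J(a_j)/(N(a_j)\tha(a_1+a_2))$, $j=1,2$, are germs depending holomorphically on $\epsilon$. Take their difference quotient at $\epsilon=0$. It follows that $t:=\partial_y\log(\ell/N)(a)$ is a germ. Under $s\mapsto s+M$ it increases by $-M\kappa\log q$. So $\kappa=0$ and $t$ is constant. Hence $c_3=c_1$, and we may assume $a_3=a$.

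Now $t=(\log m_L)'(a)$. By the addition theorem $(\zeta(y_1)+\zeta(y_2)+\zeta(y_3))^2=\sum\wp(y_i)$ for $\sum y_i=0$, also $(\log m_L)''(a)$ is constant. The same holds for $L^-$. The sum in \eqref{three} is a sum of residues, and in the confluent limit $K(L,L^-)=0$ becomes $f''(a)+k_1f'(a)+k_2f(a)=0$ with constants $k_1,k_2$.

Take $s_0\in Z(2a)$. Each factor of $f$ vanishing there behaves like $(y-a)-\mu(s-s_0)$. In the denominator $\mu$ is one of the positive numbers $-2c_1$, $c_1+c_m$, and in the numerator it is their sum $\mu_0$. So $f''/f$ has a double pole with coefficient
\[
\Big(\sum\mu^{-1}-\mu_0^{-1}\Big)^2+\sum\mu^{-2}-\mu_0^{-2}>0,
\]
where $\mu_0$ is omitted if the numerator does not vanish. As $f'/f$ has at most a simple pole, this is a contradiction.
\end{proof}

\subsection{A multiplicative condition}
We may now assume that the constant $2\ga:=a_1-a_2$ is not in $\La$. We take $s=\half(x_1+x_2)$ as parameter, so that $a_3+\cdots+a_6=1-2s$. Put $\chi:=\chi_{2\ga}$.

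For $m=1,\ldots,4$ let $b_m:=\pm\big(\half(a_1+a_2)+a_{m+2}\big)$, with the sign chosen such that the slope $\be_m$ is non-negative. Then $\sum\be_m=2-2\kappa$. Define
\[
\Pi_\pm:=\prod_m\tha(b_m\pm\ga)\quad\text{(one sign each)},\qquad R:=\Pi_+/\Pi_-.
\]

The four functions $a_1+a_2$ and $-a_3-a_k$ ($k\ge4$) have slopes $1\pm\al_i$ with $1\ge\al_1\ge\cdots\ge\al_4\ge0$. Their zeros in $\half\La$ form the four \emph{base cosets}, and we write $G$ for the complement of these in $\half\La$. The base coset of $\al_i$ is empty or has density $4/n_i^2$, where its modulus $n_i$ is the denominator of $(1+\al_i)/2$. It is empty if $\al_i=1$.

The $\al_i$, the $\be_m$ and the $|v_j|$ with $j\ge3$ are the absolute coordinates of one vector in the three frames of $D_4$ permuted by triality. So
\begin{equation}\label{tri}
d:=\sum\be_m^2=\sum\al_i^2,\qquad\{\max\be_m,\,v_3\}=\{\half(\al_1+\al_2+\al_3\pm\al_4)\},\qquad v_3\le1.
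\end{equation}

\begin{lm}\label{mult}
There is an exponential $\varepsilon(s)$, with multiplier $q^{-4\ga\kappa M}$ under $s\mapsto s+M$ and period $M\tau$, such that $\varepsilon(s)R(s)=\chi(2s)$ on $G$.
\end{lm}
\begin{proof}
Put $t:=\tha(a_1\pm L)/\tha(a_2\pm L)$, and define $t'$ in the same way from $L^-$. By \eqref{ell}, $e:=tN(a_2)/N(a_1)$ is a germ. Its multiplier is the constant $q^{-2\ga\kappa M}$, so it is an exponential. The same holds for $e':=t'N(a_2)/N(a_1)$.

Interpolate $K$ at $a_1,a_2$ in both variables. With $\Phi_0(y):=\prod_{j\ge3}\tha(y+a_j)$, the equation $K(L,L^-)=0$ becomes, by \eqref{K1},
\begin{equation}\label{int}
\Theta_1(a_1)/\Phi_0(a_2)+tt'\,\Theta_2(a_2)/\Phi_0(a_1)=(t+t')\,\tha(1-2s).
\end{equation}
After clearing denominators this reads
\[
\Theta_1(a_1)+ee'R\,\Theta_2(a_2)=\pm(e+e')\,\tha(1-2s)\,\Pi_+.
\]
By \eqref{K3} and quasi-periodicity, on $G$ the functions $\Theta_j(a_j)$ are nonzero and $-\Theta_1(a_1)/\Theta_2(a_2)=\chi(2s-1)$.
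\end{proof}

A coset of $\La$ in $\half\La$ is called a \emph{class}, and it is \emph{bad} if it is a base coset. Let $j$ be the number of bad classes. Then $j\le3$, since $j=4$ is type (b). Two bad classes differing by $\de$ give two weights $\omega,\omega'$ of slope 1 with $\omega-\omega'\equiv\omega+\omega'-2s\equiv\de$. These two constant roots are, for a suitable numbering, $b_2-b_1$ and $b_4-b_3$.

\begin{lm}\label{unit}
$R$ has zeros.
\end{lm}
\begin{proof}
Otherwise $R$ is an exponential, and $2G$ lies in a level set of a character as in Lemma \ref{char}. On average the base cosets fill at most $4/9$ of a class which is not bad. So $G$ contains more than half of some class, and the character has order two. Hence $2\ga\equiv\de$ is a half period, and two classes differing by $\de$ are disjoint from $G$. There are only four base cosets, so both classes are bad. We obtain three orthogonal roots $x_1-x_2$, $\omega-\omega'$, $\omega+\omega'-2s$ congruent to $\de$. Their half sum $\omega-x_2$ has an odd number of minus signs, so this is type (a).
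\end{proof}

We use Lemma \ref{mult} in two ways.

\medskip\noindent\textbf{(A)} Let $s_0+\La'\subset\half\La$ be a coset, and let $\nu_m$ be numbers with sum 2 such that, for $t\in\La'$, subtracting the $\nu_mt$ permutes the $b_m$ modulo $\La$. Replace $b_m$ by $b_m-\nu_m(s-s_0)$. This gives products $\tilde\Pi_\pm$ for which $\varepsilon\tilde\Pi_+/\tilde\Pi_-$ is elliptic. A fixed combination of $\varepsilon\tilde\Pi_+$ and $\tilde\Pi_-$ vanishes on $G\cap(s_0+\La')$. \emph{If this set has density greater than $\sum(\be_m-\nu_m)^2$, then $\tilde\Pi_+$ and $\tilde\Pi_-$ have the same divisor.}

\medskip\noindent\textbf{(B)} For $t\in\half\La$, a fixed combination of $\Pi_+(s+t)\Pi_-(s)$ and $\Pi_+(s)\Pi_-(s+t)$ vanishes on $G\cap(G-t)$. \emph{If this set has density greater than $2d$, then the divisor of $R$ is invariant under $t$.} If this holds for all $t\in\mu\La$, then a coset of $\mu\La$ is covered by the four $Z(b_m+\ga)$. So some $\mu\be_m$ is a positive integer, or these sets cut out the four classes of modulus 2.
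\medskip

If $\be=(\be_1,2-\be_1,0,0)$ up to order, then $\kappa=0$ and four $c_i$ vanish. This is excluded by Lemma \ref{const}. Now take $\La'=\half\La$ in (A), with $\nu_m=2$ for the largest $\be_m$. Equality of the divisors would force this excluded form of $\be$, by Lemma \ref{cover}. Therefore
\begin{equation}\label{G}
\text{density of }G\le4-4\max\be_m+d.
\end{equation}

\begin{prop}\label{four}
One of the following holds.
\begin{itemize}
\item[\rm(i)] $v=(1,1,1,0,0,0)$, and there are four distinct nonempty base cosets.
\item[\rm(ii)] $c$ is proportional to $(0,0,0,1,1,1)$, and there are three distinct nonempty base cosets.
\item[\rm(iii)] $j=2$ and $c_1=c_2=0<c_3$. After renumbering, $a_4-a_3\equiv a_6-a_5\equiv\de$ and $a_1+a_2\equiv\de'$, with distinct nonzero half periods $\de,\de'$.
\item[\rm(iv)] $c_1=c_2=0$, and $a_3,\ldots,a_6$ form a coset of $E[2]$.
\end{itemize}
\end{prop}
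\begin{proof}
For $0<\al<1$ with modulus $n$ we have $\al=(n-2k)/n$ and $\al(1-\al)=2k(n-2k)/n^2$. So $\al^2+4/n^2\le\al$ unless $\al=\frac13$. Let $w_i$ be $\al_i^2$ plus the density of the part of the $i$th base coset outside the bad classes, a repeated coset being counted only once. Let $p$ be the number of distinct nonempty base cosets with $\al_i=\frac13$. Sums below run over $i$.

\emph{The case $j=0$.} Here $\sum w\le\sum\al+2p/9$, and $\sum w<2\sum\al$ unless $v_3=0$ and $R$ is constant. By (B) with $\mu=\half$, and by \eqref{G}, we have $\sum w\ge2$ and $\sum w\ge4\max\be_m$. So \eqref{tri} gives $2\max\be_m=\sum\al-2\al_4$ and $\sum\al=2v_3\le2$. Thus
\[
2-\tfrac{2p}9\le\sum\al\le4\al_4+\tfrac{2p}9.
\]
If $p=0$, then all $\al_i=\half$ and equality holds everywhere, which is (i). If $p\ge1$, then $\al_4\le\frac13$, and hence $p\ge2$.

The shifts $t\in\frac32\La$ preserve the $p$ cosets of modulus 3. So (B) applies with $\mu=\frac32$ if the other $w_i$ have sum less than $2-p/3$. This holds, and moreover all $\be_m<\frac23$, unless $p=3$ and $\al_1=1$. That exception is (ii). Otherwise (B) shows that all $\be_m=\frac13$ and that the $b_m$ form a coset of $E[2]$. Then all constant roots in $x_3,\ldots,x_6$ have order two. But two distinct base cosets of modulus 3 give such a root of order three.

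\emph{The case $j=1$.} Here $\al_4=0$ and $\sum w\le\sum\al+p/9$. Inequality \eqref{G} gives $2\sum\al-\sum w\le1$. Hence $\sum\al\le1+p/9$. So $\sum w\le13/9$ for $p\le2$, while $\sum w=4/3$ for $p=3$. For $t\in\La$ the set $G\cap(G-t)$ has density at least $3-2\sum w+2d>2d$. As all $\be_m\le\frac23$, (B) shows that the $b_m$ form a coset of $E[2]$ and have slope $\half$. Then $c_1=0$, and the three $Z_{3k}$ are bad classes, a contradiction.

\emph{The case $j=2$.} We have $b_2\equiv b_1+\de$ and $b_4\equiv b_3+\de$, say with $\be_1\ge\be_3$, and $\be_1+\be_3\le1$. The set $G$ lies in a coset $s_0+\La'$ of $\La':=\La+\de\ZZ$, and its density is at least $\frac32$. If $\be_1\le\frac13$, then $2d\le\frac89$. So by (B) the divisor of $R$ is $\La'$-invariant, which contradicts $d<2$.

Hence $\be_1>\frac13$, and (A) applies with $\nu=(1,1,0,0)$, since $2(1-\be_1)^2+2\be_3^2\le\frac{10}9$. It gives $\be_1+\be_3=1$ and $b_1+b_3-s+s_0\in\La'$. Then $\kappa=0$. If $c_3=c_1<0$, the four slopes $-2c_1$, $c_1+c_k$ would be positive with sum 2, so two of them could not be 1. Hence $c_1=0$. The bad classes are $Z_{35}$ and $Z_{36}$, and the last congruence becomes $a_1+a_2\in\half\La\setminus\La'$. This is (iii).

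\emph{The case $j=3$.} The $b_m$ form a coset of $E[2]$, with slope $\al_1/2$. The set $G$ fills at least $\frac34$ of one class, and $2\ga\notin E[2]$ by Lemma \ref{unit}. If $\al_1<\half$, then (B) with $\mu=1$ gives a contradiction. If $\half\le\al_1<1$, then so does (A) with $\La'=\La$ and all $\nu_m=\half$. So $\al_1=1$, which is (iv).
\end{proof}

\subsection{The four remaining cases}
\begin{prop}
$X$ is of type \textup{(c)} or \textup{(d)}.
\end{prop}
\begin{proof}
(i) Here $d=1$. The base cosets are the $Z(y_m)$, where $y_1=a_1+a_2$ and $y_m=-a_3-a_{m+2}$ for $m\ge2$. They are cosets of $2\La$, and $4y_m\equiv2s$. If $t$ carries one of them onto another, then $G\cap(G-t)$ has density at least $\frac94$. So by (B) these $t$ generate a lattice of density at most 1. Hence the $y_m$, and with them the $b_m$, form a coset of a subgroup $Y\subset E$ of order 4.

Let $\epsilon\in Y\cap E[2]$ be the sum of its elements. Summing the $y_m$ gives $x_1+x_2-2x_3\equiv\epsilon$. By Lemma \ref{unit} we have $2\ga\notin Y$, so $x_3\not\equiv x_1,x_2$. We can therefore repeat the argument for the other two pairs from $x_1,x_2,x_3$, with the same $Y$. Adding the three congruences gives $\epsilon=0$. So $Y=E[2]$, and $x_1,x_2,x_3$ form a coset of a group of order 3. The differences of the $y_m$ are, up to sign, the $x_k\pm x_l$ with $k,l\ge4$. So $x_4,x_5,x_6$ are distinct half periods. This is type (d).

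In the other three cases Section 5 applies. Since $C^2>2\sum c_i^2$, the pair $\xi,\eta$ is not symmetric.

(ii) The condition on the base cosets says that $3(a_3+a_k)\equiv a_3+\cdots+a_6$ for $k\ge4$. So $u:=a_4-a_6$ and $u':=a_5-a_6$ are distinct points of order 3, and $2a_3\equiv u+u'$. Each of $Z_{45},Z_{46},Z_{56}$ needs a special set in its covering. Hence $u-u'$, $u$ and $u'$ all lie in $\{\pm2\xi,\pm2\eta\}$. This forces $u'=-u$, and then $2a_3\equiv0$.

The same argument gives $2a_1\equiv0$ if $a_2\not\equiv a_3$. If $a_2\equiv a_3$, then $Z_{16}$ is needed to cover $Z_{45}$, which again gives $2a_1\equiv0$. Likewise $2a_2\equiv0$. The three half periods are distinct by non-resonance. This is type (c) with $n=3$.

(iii) Let $c_5\ge c_3$. The zeros of $\tilde\Pi_+$ have density at most 1, so there is a point of $G$ with $\Pi_\pm\ne0$. After a translation we may assume that $a_3+\cdots+a_6=0$ there. Then \eqref{int} and \eqref{K3} say that the elliptic function $\Phi_0(y)/(\tha(y\pm\xi)\tha(y\pm\eta))$ takes equal values at $a_1$ and $a_2$. This determines $\pm\eta$ in terms of $\xi$. The set $\{a_3,\ldots,a_6\}$ is invariant under $y\mapsto\de'-y$ at this point. So for $\eta=\de'-\xi$ the function is invariant under this reflection, which interchanges $a_1$ and $a_2$. Hence $\eta\equiv\pm(\de'-\xi)$.

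On $Z_{56}$ we have $2a_5\equiv\de$. Since the pair is not symmetric, no special set meets $Z_{56}$. So either $Z_{56}\subset Z_{34}$, or $Z_{13},Z_{14},Z_{23},Z_{24}$ are its four classes. In both cases $c_3=c_5$.

In the first case $a_5-a_3\in E[2]$, and $j=2$ forces $a_5\equiv a_3$ or $a_5\equiv a_4$. This contradicts Lemma \ref{cluster}. In the second case $a_1-a_2$ is a half period different from $0$ and $\de$. So $2a_1\in\{0,\de\}$, and $2(a_5-a_3)\equiv2a_1+\de$. The value $2a_1\equiv\de$ leads back to the first case. So $a_1,a_2$ are half periods and $a_3,\ldots,a_6$ form a coset of a cyclic group of order 4. This is type (c) with $n=4$.

(iv) The set $Z_{13}$ lies in some $Z_{2k}$ or in some $Z_{kl}$ with $k,l\ge4$. In the first case $a_1-a_2\in E[2]$. In the second case $2a_1$ is a nonzero half period, and at a point of $Z_{13}$ two of $a_3,\ldots,a_6$ are $\pm a_1$. Lemma \ref{cluster} then gives $2a_2\equiv2a_1$. So $a_1-a_2$ is always a nonzero half period. Then $X$ is of type (a), and (iv) does not occur.
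\end{proof}

\section{Proof of the theorem}
\paragraph{Necessity}
If $F$ has a closed form on $X$, then by Proposition \ref{closed} there is a rational section over $X$. It restricts to the non-resonant lines in $X$. By Sections 4--6 each such line is of one of the four types. If $\dim X\ge2$, choose a direction in $X$ different from the finitely many directions of types (c) and (d). The non-resonant lines in this direction lie in countably many affine subspaces of types (a) and (b). So $X$ lies in one of them.

\paragraph{Sufficiency}
By Lemma \ref{charts} and Proposition \ref{closed} it suffices to find two rational sections, distinct at all non-resonant points, over each maximal family. By Hurwitz's theorem on separately rational functions, a section is rational if it is rational along the lines whose directions lie in an open cone.

(a) We have $a_2-a_1\equiv a_4-a_3\equiv a_6-a_5\equiv\de$. Let $\pm\xi,\pm\eta$ be the solutions of $2y\equiv\de$. Choose $p$ with $p(y+\de)=-p(y)$, and take $Q(p)=p$. The terms of \eqref{D} cancel in pairs, whereas for $Q=1$ the sum has poles. So $K(\xi,\eta)=K(\eta,\xi)=0$. By Lemma \ref{adm}, $\xi$ and $\eta$ are rational along all directions with $c_i>0$.

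(b) Here $Z(2x_1)=\bigcup_{j\ge3}Z(x_1-x_j)$, $Z(x_1-x_2)=\bigcup_{j\ge3}Z_{1j}$ and $Z_{12}=Z(A)$. So the two sides of \eqref{two} have the same divisor and the same multipliers. They agree for $a_1=0$, so they are equal. Hence $S_1=S_{-1}$, and this section is rational along the directions with $v_1>|v_2|$. Likewise $S_2$ is rational. The two sections meet only at resonant points.

(c) Write $n=ml$. After a translation, the numbers $q^{a_j-a_1}$ with $j\le n$ are the $\zeta^ir^k$ with $0\le i<m$ and $0\le k<l$. Here $\zeta$ is a primitive $m$th root of unity and $r^n=q^m$. We may also assume that the other $q^{a_j}$ lie in $\{\pm1,\pm q^{1/2}\}$. With $a=q^{2a_1}$, the $k$th term of the ${}_8W_7$ in \eqref{F} is then
\[
\frac{(a^m;r^m)_{lk}}{(r^m;r^m)_{lk}}\,\big(\mathrm{const.}\;a^{-n/2}\big)^k
\]
times a polynomial in $q^k$ with rational coefficients. So $F$ is a finite sum of $q$-binomial series, and it has a closed form. Hence $K(\xi,\eta)=0$ for some constants $\xi,\eta$. By Lemma \ref{ineq} we have $\xi\not\equiv\pm\eta$, unless $X$ is of type (a). So $\xi$ and $\eta$ are two rational sections.

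(d) The sections $S_1,S_2,S_3$ are admissible. So $L$ is admissible if and only if the ratios of $m_L(a_1),m_L(a_2),m_L(a_3)$ are constant, and the same holds for $L^-$. A binary quadratic form is determined by three values and splits into linear factors. So by \eqref{three} a rational section exists as soon as $f(a_1),f(a_2),f(a_3)$ are linearly dependent.

Let $\{i,j,k\}=\{1,2,3\}$ and $y=a_i+a_j$. Up to sign, the arguments in the denominator of $f(a_k)$ form the coset $y+E[2]$, and the numerator has divisor $Z(4y)$. So $f(a_k)$ vanishes where $2y$ is a nonzero half period. Now $2y\equiv x_k+x_4+x_5+x_6$. Hence, in a suitable coordinate $z$ on $E$, the three divisors are $g+(E[2]\setminus\{0\})$, with $g$ running through the group of order 3. On the plane cubic $E$ they are cut out by the axes of the reflections $z\mapsto2g-z$. Each of these reflections conjugates the second into the third, so the three axes are concurrent. This is the required dependence.

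Interchanging $L$ and $L^-$ gives a second rational section, unless $L=L^-$. In that case the determinant of the form $K$ would be a square on $X$. By \eqref{K2}, \eqref{K4} and a comparison of multipliers, this determinant has the divisor of $\tha(A)\prod_{i<j}\tha(a_i+a_j)$. The set $Z(A)$ has density $\frac94$. It is disjoint from the $Z_{kl}$ with $k,l\ge4$, and it meets at most three of the other $Z_{ij}$, each of density $\frac14$. So the determinant has simple zeros. This completes the proof of Theorem \ref{main}.\qed

\begin{remark}
We have in fact shown that, outside the list, the contiguity system stays irreducible after any ramification and iteration. So no nonzero rational combination of the contiguous functions has a closed form either. By \cite[\S7.2]{KM} the non-symmetric AW function is such a combination, up to a normalizing factor.
\end{remark}

\end{document}
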